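\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\add}{\operatorname{add}}
\newcommand{\repdim}{\operatorname{repdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\pd}{\operatorname{pd}}
\renewcommand{\L}{\Lambda}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{example}[lem]{Example}

\begin{document}

\title{Mutation of Auslander generators by a single pushout}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an artin algebra of representation dimension three, Lada determined when exchanging a summand of an Auslander generator along an almost split sequence produces another Auslander generator. We give a short proof of this theorem, consisting of one pushout and one diagram chase. The argument also yields a criterion in every higher representation dimension.
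\end{abstract}

\maketitle

\section*{Introduction}

Auslander \cite{A} attached to an artin algebra $\L$ its representation dimension, the least global dimension of the endomorphism ring of a generator-cogenerator. The generator-cogenerators attaining this minimum are the \emph{Auslander generators} of $\L$. Suppose that $M$ is one of them, and that $0\to N\to E\to\tau^{-1}N\to 0$ is an almost split sequence with $N$ a non-projective summand of $M$ and $E$ in $\add M$. Replacing $N$ by $\tau^{-1}N$ gives the \emph{mutation} $M^\star$ of $M$. The main theorem of Lada \cite[Theorem 2.3]{L} concerns representation dimension three. It says that $M^\star$ is an Auslander generator exactly when the kernel of the minimal right $\add M/N$-approximation of $N$ lies in $\add(M\oplus M^\star)$. The aim of this paper is a simpler proof of that theorem in its full generality.

The work in the original proof lies in constructing $\add M^\star$-approximations \cite[Lemma 2.1]{L}. There one chooses minimal generators of a relative stable $\Hom$-module and adjoins them one at a time. Each step of the induction forms a pullback, identifies a right almost split morphism and cancels direct summands. A consequence of Auslander--Reiten duality \cite[IV, Corollary 4.4]{ARS} then shows that no copy of $N$ is left in the kernel. We reverse this order. One pushout removes all copies of $N$ from the kernel, and a short chase shows that their absence forces the approximation property. The stable $\Hom$-modules, the induction and the duality are then no longer needed. The terms of the sequence in Lemma \ref{pushout} were found by Lada, and Lemma \ref{exact}(a) is the observation behind \cite[Lemma 2.2]{L}. Improving an approximation by a pushout is a standard device, used for instance in \cite{AB}.

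There is related work on the endomorphism rings. Hu and Xi \cite{HX2} showed that such exchanges give tilting modules. The effect of adding $\tau^{-1}N$ without removing $N$ is treated in \cite{HX1} and \cite[Theorem 3.5]{HY}. Over a field, Tomonaga \cite{T} characterized the silting mutations that preserve a bound on the global dimension, by the vanishing of an extension group. Combined with \cite{HX2}, this offers another approach to the present question, through Serre duality and t-structures in a derived category. Our proof uses none of these results and takes place among $\L$-modules.

Section 1 fixes notation. Section 2 contains the proof of Lada's theorem. In Section 3 we extend the criterion to higher representation dimension and give an example.

\section{Preliminaries}

All modules are finitely generated left modules over an artin algebra $\L$. We write $\add X$ for the category of direct summands of finite direct sums of copies of $X$. The module $X$ is a \emph{generator} if $\add X$ contains the projective modules, and a \emph{generator-cogenerator} if it contains the injective modules as well. As in \cite{L}, we use the notation of Auslander and Solberg \cite{AS}.

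Let $X$ be a generator. An exact sequence $0\to A\to B\to C\to 0$ is \emph{$F_X$-exact} if every morphism $X\to C$ lifts to $B$. If moreover $B$ is in $\add X$, then $B\to C$ is a \emph{right $\add X$-approximation}. Every module $C$ has a minimal right $\add X$-approximation, whose kernel is denoted by $\Omega_{F_X}(C)$. The \emph{$F_X$-projective dimension} $\pd_{F_X}C$ is the least $n\geq 0$ with $\Omega^n_{F_X}(C)$ in $\add X$, or $\infty$ if there is none. The supremum of these dimensions is $\gldim_{F_X}\L$. It can be computed on indecomposable modules, because $\Omega_{F_X}$ commutes with finite direct sums.

Any right $\add X$-approximation is the direct sum of the minimal one and a morphism $X'\to 0$ with $X'$ in $\add X$ (see \cite[I.2]{ARS}). Hence, for an $F_X$-exact sequence $0\to A\to B\to C\to 0$ with $B$ in $\add X$, and for $n\geq 1$,
\begin{equation}\label{shift}
\pd_{F_X}C\leq n\iff \pd_{F_X}A\leq n-1.
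\end{equation}
For $n=1$ the right hand side means that $A$ is in $\add X$.

The following well-known fact goes back to \cite{A}; see also \cite[Lemma 3.1]{HY}. We need it only to restate the results in terms of Auslander generators.

\begin{prop}\label{auslander}
If $X$ is a generator-cogenerator and $n\geq 0$, then $\gldim\End_\L(X)\leq n+2$ if and only if $\gldim_{F_X}\L\leq n$.
\end{prop}

\section{Mutation of Auslander generators}

Throughout this section $\L$ has infinite representation type, and $M=U\oplus N$ is a generator-cogenerator in which $N$ is indecomposable and neither projective nor injective. Thus $U=M/N$. We suppose that the almost split sequence
\[0\to N\xrightarrow{\zeta}E\xrightarrow{\varepsilon}\tau^{-1}N\to 0\]
has $E$ in $\add M$, and we put $M^\star=U\oplus\tau^{-1}N$. Both $U$ and $M^\star$ are generator-cogenerators.

Call a module \emph{$N$-free} if it has no direct summand isomorphic to $N$. We take $U$ to be $N$-free, as is implicit in \cite{L}; Remark \ref{repeated} covers the other case. The module $E$ is $N$-free, since an irreducible morphism is a proper monomorphism or a proper epimorphism and so cannot go from $N$ to $N$. Hence $E$ is in $\add U$. As $\zeta$ is left almost split,
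\begin{equation}\tag{$*$}\label{star}
\text{every morphism from $N$ to an $N$-free module factors through $\zeta$.}
\end{equation}
No further property of almost split sequences enters the proof.

\begin{lem}\label{exact}
Let $0\to A\xrightarrow{i}B\xrightarrow{p}C\to 0$ be an $F_U$-exact sequence.
\begin{enumerate}
\item[(a)] If $C$ is $N$-free, then the sequence is $F_M$-exact.
\item[(b)] If $A$ is $N$-free, then the sequence is $F_{M^\star}$-exact.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A morphism $N\to C$ factors through $E$ by \eqref{star}. It therefore lifts to $B$, since $E$ is in $\add U$.

(b) Given $f\colon\tau^{-1}N\to C$, choose $g\colon E\to B$ with $pg=f\varepsilon$. Then $pg\zeta=0$, so $g\zeta$ factors through $A$, and \eqref{star} gives $h\colon E\to A$ with $g\zeta=ih\zeta$. Thus $g-ih=f'\varepsilon$ for some $f'\colon\tau^{-1}N\to B$. Now $pf'\varepsilon=pg=f\varepsilon$, and so $pf'=f$.
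\end{proof}

The second lemma turns an $\add U$-approximation into an $\add M^\star$-approximation.

\begin{lem}\label{pushout}
Let $U_0\to C$ be the minimal right $\add U$-approximation of a module $C$, and write $\Omega_{F_U}(C)=N^l\oplus K$ with $l\geq 0$ and $K$ an $N$-free module. Then there is an $F_{M^\star}$-exact sequence
\[0\to E^l\oplus K\to U_0\oplus(\tau^{-1}N)^l\to C\to 0.\]
\end{lem}

\begin{proof}
Form the pushout along $j=\zeta^{\oplus l}\oplus 1_K$:
\[\xymatrix@C=25pt{
0\ar[r]& N^l\oplus K\ar[r]^-{i}\ar[d]_{j}& U_0\ar[r]\ar[d]^{s}& C\ar[r]\ar@{=}[d]& 0\\
0\ar[r]& E^l\oplus K\ar[r]& B\ar[r]& C\ar[r]& 0.}\]
The lower row is $F_U$-exact, because a morphism that lifts to $U_0$ also lifts to $B$. Its left term is $N$-free, so it is $F_{M^\star}$-exact by Lemma \ref{exact}(b). Since $U_0$ is $N$-free, \eqref{star} gives $i=tj$ for some $t\colon E^l\oplus K\to U_0$. By the pushout property, $t$ and $1_{U_0}$ induce a retraction of $s$. As $\Coker s\simeq\Coker j\simeq(\tau^{-1}N)^l$, we obtain $B\simeq U_0\oplus(\tau^{-1}N)^l$.
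\end{proof}

Lada's theorem follows directly.

\begin{thm}[{\cite[Theorem 2.3]{L}}]\label{main}
Suppose that $\gldim_{F_M}\L=1$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $\gldim_{F_{M^\star}}\L=1$,
\item[(b)] $\Omega_{F_{M/N}}(N)$ belongs to $\add(M\oplus M^\star)$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\add(M\oplus M^\star)=\add(N\oplus M^\star)$, and $E$ is in $\add M^\star$. So for every module $C$, Lemma \ref{pushout} and \eqref{shift} give
\begin{equation}\label{criterion}
\pd_{F_{M^\star}}C\leq 1\iff K\in\add M^\star\iff\Omega_{F_U}(C)\in\add(M\oplus M^\star).
\end{equation}
If $C$ is indecomposable and $C\not\simeq N$, then $\Omega_{F_U}(C)$ is in $\add M$, by Lemma \ref{exact}(a), \eqref{shift} and the hypothesis on $M$. Hence $\gldim_{F_{M^\star}}\L\leq 1$ if and only if the conditions in \eqref{criterion} hold for $C=N$, which is (b). Finally, $\gldim_{F_{M^\star}}\L\neq 0$ because $\L$ has infinite representation type.
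\end{proof}

By Proposition \ref{auslander}, the theorem takes the following form for Auslander generators.

\begin{cor}\label{generators}
Suppose that $\repdim\L=3$ and that $M$ is an Auslander generator. Then $M^\star$ is an Auslander generator precisely when $\Omega_{F_{M/N}}(N)$ belongs to $\add(M\oplus M^\star)$.
\end{cor}

\begin{remark}\label{repeated}
If $\gldim_{F_M}\L=1$, then $W=M\oplus\tau^{-1}N$ always satisfies $\gldim_{F_W}\L=1$ (compare \cite[Theorem 3.5]{HY}). Indeed, for an $N$-free module $C$, the sequence of Lemma \ref{pushout} is also $F_M$-exact by Lemma \ref{exact}(a), hence $F_W$-exact. Its first two terms are in $\add W$, since $\Omega_{F_U}(C)$ is in $\add M$. The remaining indecomposable module $N$ is itself in $\add W$.

Consequently Theorem \ref{main} also holds when $N$ occurs in $M$ more than once. In that case (b) is true because $\Omega_{F_{M/N}}(N)=0$. Statement (a) is true by the previous paragraph, applied after deleting the extra copies of $N$, because $\add M^\star=\add(M\oplus\tau^{-1}N)$.
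\end{remark}

The derived equivalence in \cite[Proposition 2.5]{L} does not depend on Theorem \ref{main}. By \cite[Theorem 1.1]{HX2}, the rings $\End_\L(U\oplus X)$ and $\End_\L(U\oplus Y)$ are derived equivalent whenever there is an exact sequence $0\to X\to U'\to Y\to 0$ whose two maps are a left and a right $\add U$-approximation, respectively. Our almost split sequence is of this kind when $\tau^{-1}N$ is not in $\add U$, in particular when $M^\star$ is basic.

\section{Applications and examples}

We retain the setting of Section 2. Neither the two lemmas nor \eqref{criterion} use a hypothesis on $\gldim_{F_M}\L$, so they can be iterated. The result may be viewed as a counterpart, in terms of $\L$-modules, of the criterion in \cite{T}.

\begin{thm}\label{higher}
Let $n\geq 1$ and suppose that $\gldim_{F_M}\L\leq n$. Then $\gldim_{F_{M^\star}}\L\leq n$ if and only if $\Omega_{F_M}^{n-1}\Omega_{F_{M/N}}(N)$ belongs to $\add(M\oplus M^\star)$. In particular, if $\repdim\L=n+2$ and $M$ is an Auslander generator, then this condition holds exactly when $M^\star$ is an Auslander generator.
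\end{thm}

\begin{proof}
By Lemma \ref{exact}(a), $\Omega_{F_U}$ and $\Omega_{F_M}$ agree on $N$-free modules. We claim that for all $m\geq 1$ and all modules $C$,
\[\pd_{F_{M^\star}}C\leq m\iff\Omega_{F_M}^{m-1}\Omega_{F_U}(C)\in\add(M\oplus M^\star).\]
The case $m=1$ is \eqref{criterion}. Let $m>1$ and take $K$ as in Lemma \ref{pushout}. By \eqref{shift}, the left hand side is equivalent to $\pd_{F_{M^\star}}K\leq m-1$. Moreover,
\[\Omega_{F_U}(K)\simeq\Omega_{F_M}(K)\simeq\Omega_{F_M}(N^l\oplus K)=\Omega_{F_M}\Omega_{F_U}(C),\]
so the claim for $m$ and $C$ follows from the claim for $m-1$ and $K$.

If $C$ is $N$-free, then $\Omega_{F_M}^{n-1}\Omega_{F_U}(C)\simeq\Omega_{F_M}^n(C)$ is in $\add M$. Thus only $C=N$ imposes a condition. The last assertion follows from Proposition \ref{auslander}.
\end{proof}

Both outcomes of Corollary \ref{generators} already occur for a hereditary algebra.

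\begin{example}
Let $\L$ be the Kronecker algebra over a field, let $I$ be the direct sum of its two indecomposable injective modules, and let $P_0,P_1,P_2,\ldots$ be the indecomposable preprojective modules in order of increasing length. Then $\L=P_0\oplus P_1$, and there are almost split sequences
\[0\to P_i\to P_{i+1}^2\to P_{i+2}\to 0.\]
The only indecomposable modules with a nonzero morphism to $P_i$ are $P_0,\ldots,P_i$ (see \cite[VIII.7]{ARS}). For $i\geq 2$ put $M_i=\L\oplus I\oplus P_i\oplus P_{i+1}$.

We have $\Hom_\L(I,C)=0$ for every indecomposable non-injective module $C$, and $\add(P_0\oplus\cdots\oplus P_3)$ is closed under submodules. Hence $\gldim_{F_{M_2}}\L=1$, and $M_2$ is an Auslander generator. The minimal right $\add M_i/P_i$-approximation of $P_i$ is its projective cover, whose kernel is projective. The mutation of $M_i$ at $P_i$ is $M_{i+1}$, so every $M_i$ is an Auslander generator by Corollary \ref{generators}.

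By Remark \ref{repeated}, the module $M=M_i\oplus P_{i+2}$ is an Auslander generator too. Take $N=P_{i+1}$. The almost split sequence ending at $N$ shows that $\Omega_{F_{M/N}}(N)=P_{i-1}$. Therefore
\[M^\star=\L\oplus I\oplus P_i\oplus P_{i+2}\oplus P_{i+3}\]
is an Auslander generator for $i=2$, and is not one for $i\geq 3$.
\end{example}

\begin{thebibliography}{HX2}

\bibitem[A]{A} M. Auslander, \emph{Representation dimension of artin algebras}, Queen Mary College Mathematics Notes, London, 1971.

\bibitem[AB]{AB} M. Auslander and R.-O. Buchweitz, \emph{The homological theory of maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France (N.S.) 38 (1989), 5--37.

\bibitem[ARS]{ARS} M. Auslander, I. Reiten and S. O. Smal{\o}, \emph{Representation theory of Artin algebras}, Cambridge Studies in Advanced Mathematics 36, Cambridge University Press, 1995.

\bibitem[AS]{AS} M. Auslander and {\O}. Solberg, \emph{Relative homology and representation theory I. Relative homology and homologically finite subcategories}, Comm. Algebra 21 (1993), 2995--3031.

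\bibitem[HX1]{HX1} W. Hu and C. C. Xi, \emph{Auslander--Reiten sequences and global dimensions}, Math. Res. Lett. 13 (2006), 885--895.

\bibitem[HX2]{HX2} W. Hu and C. C. Xi, \emph{Almost $\mathcal D$-split sequences and derived equivalences}, arXiv:0810.4757.

\bibitem[HY]{HY} W. Hu and X. Yin, \emph{Rigidity dimensions of self-injective Nakayama algebras}, arXiv:2311.12697.

\bibitem[L]{L} M. Lada, \emph{Mutation of Auslander generators}, arXiv:0906.5288.

\bibitem[T]{T} R. Tomonaga, \emph{On silting mutations preserving global dimension}, arXiv:2510.26206.

\end{thebibliography}

\end{document}
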